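\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\ang}[1]{\langle #1 \rangle}

\title{A short proof of the Cohn-Zhao sphere packing bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohn and Zhao bounded the density of sphere packings in Euclidean and
hyperbolic space in terms of spherical codes, and they proved the same
inequalities between the corresponding linear programming bounds. We
give a short proof of all four inequalities, with the original constants
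and hypotheses. Projecting the hyperboloid onto a coordinate hyperplane
makes a separate hyperbolic argument unnecessary, and the remaining
geometry is the triangle inequality. The same projection shows that
hyperbolic packing density is at most $en^{3/2}$ times Euclidean packing
density in dimension $n$. We also give a brief proof of the hyperbolic
linear programming bound, with no trace formula.
\end{abstract}

\maketitle

\section{Introduction}

How much can packings of caps on a sphere tell us about packings of
balls in space? In high dimensions they tell us a great deal. Write
$\Delta_{\RR^n}$ for the optimal density of congruent balls in $\RR^n$,
and $A(n,\theta)$ for the largest number of unit vectors in $\RR^n$ whose
pairwise angles are all at least $\theta$. Kabatiansky and Levenshtein
\cite{KL78} estimated the latter by linear programming. Through the
inequality $\Delta_{\RR^n}\le\sin^n(\theta/2)A(n+1,\theta)$, which goes
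back to Sidelnikov \cite{S74}, they arrived at
\begin{equation}\label{eq:KL}
\Delta_{\RR^n}\le 2^{-(0.5990\ldots+o(1))n}.
\end{equation}
This exponent was not improved until 2026 \cite{O26}.

Cohn and Zhao \cite{CZ14} gained a constant factor by replacing $n+1$
with $n$. They also showed that the linear program of Cohn and Elkies
\cite{CE03} does at least as well as the route through spherical codes,
and they extended both results to balls of radius $r$ in hyperbolic
space $\HH^n$. If the superscript $\LP$ denotes the optimal linear
programming bound, then their main result is that
\begin{align}
\Delta_{\RR^n}&\le\sin^n(\theta/2)A(n,\theta), &
\Delta_{\HH^n}(r)&\le\sin^{n-1}(\theta/2)A(n,\theta),\label{eq:main1}\\
\Delta^{\LP}_{\RR^n}&\le\sin^n(\theta/2)A^{\LP}(n,\theta), &
\Delta^{\LP}_{\HH^n}(r)&\le\sin^{n-1}(\theta/2)A^{\LP}(n,\theta)
\label{eq:main2}
\end{align}
for $\pi/3\le\theta\le\pi$ (Proposition~2.1 and Theorems~4.1, 3.4,
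and~5.2 of \cite{CZ14}, respectively).

The simplest earlier proofs we know are the original ones, on which the
refinements in \cite{SZ20,Z24} are built. They treat the four
inequalities one at a time. The geometry rests on two optimizations in
three variables, one for each law of cosines, and on a differential
inequality for the volume of a hyperbolic ball (Lemmas~2.2, 4.5,
and~4.6 there). We keep the strategy of \cite{CZ14}, which is to project
radially and average, and we arrive at the same auxiliary functions.
What changes is that we view a hyperbolic packing as a Euclidean one.
All three calculus arguments then disappear, and each row above needs
only one proof. The Euclidean proofs were already short, so most of the
saving is in hyperbolic space.

We prove \eqref{eq:main1} in Section~\ref{sec:geometric} and
\eqref{eq:main2} in Section~\ref{sec:LP}, using no result from
\cite{CZ14}. The rest of the paper is not needed for these proofs. In
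Section~\ref{sec:hyperbolic} we replace a ball with a cube, and thereby
transfer every Euclidean density bound to $\HH^n$ at polynomial cost.
In Section~\ref{sec:hypLP} we show that
$\Delta_{\HH^n}(r)\le\Delta^{\LP}_{\HH^n}(r)$. Finally,
Appendix~\ref{app:KL} supplies the estimate for spherical codes that
turns the four inequalities into bounds of the form \eqref{eq:KL}.

\section{Geometric argument}\label{sec:geometric}

Throughout, either $X=\RR^n$ with $n\ge1$ and $m=n$, or $X=\HH^n$ with
$n\ge2$ and $m=n-1$. Let $d$ and $\mu$ be distance and volume in $X$,
and let $\Delta_X(r)$ be the supremum of the densities of packings with
open balls of radius $r$. In $\RR^n$, density is the upper limit of the
covered fraction of a large ball, and $r$ plays no role. In $\HH^n$ we
use the definition of Bowen and Radin \cite{BR03}, as \cite{CZ14} does:
packings are random with an isometry-invariant law, and density is the
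probability that a given point is covered.

\begin{theorem}[Cohn-Zhao]\label{thm:geometric}
If $r>0$ and $\pi/3\le\theta\le\pi$, then
\[
\Delta_X(r)\le\sin^m(\theta/2)A(n,\theta).
\]
\end{theorem}

We take $\RR^n$ as the underlying set of $X$ in both cases. For $\HH^n$,
identify $x\in\RR^n$ with the point $(x,h(x))$ of the hyperboloid, where
$h(x)=\sqrt{1+|x|^2}$. This is the Gans model \cite{G66}, in which
\[
\cosh d(x,y)=h(x)h(y)-\ang{x,y}
\qquad\text{and}\qquad d\mu(x)=dx/h(x).
\]
The ball of radius $r$ about $0$ in $X$ is $B=\{x:|x|<s\}$, where $s=r$
in $\RR^n$ and $s=\sinh r$ in $\HH^n$. In both spaces,
\begin{gather}
|x-y|\ge2s\quad\text{whenever } d(x,y)\ge2r,\label{eq:distance}\\
\mu(aB)\ge a^m\mu(B)\quad\text{whenever } a\ge1.\label{eq:volume}
\end{gather}
Only $\HH^n$ calls for comment. There \eqref{eq:distance} holds because
\[
4\sinh^2\big(d(x,y)/2\big)=2\cosh d(x,y)-2=|x-y|^2-\big(h(x)-h(y)\big)^2,
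\]
and \eqref{eq:volume} holds because $\mu(aB)=a^n\int_B dx/h(ax)$ and
$h(ax)\le ah(x)$.

We also use the usual averaging principle: if a nonempty bounded open
set $W$ holds at most $N$ points at mutual distances $d\ge 2r$, then
\begin{equation}\label{eq:average}
\Delta_X(r)\le\frac{\mu(B)}{\mu(W)}\,N.
\end{equation}
In $\RR^n$, the sets $p-W$, with $p$ running over the centers of a
packing, cover no point more than $N$ times, and we compare volumes in a
large ball. In $\HH^n$, the expected number of centers in a set is an
invariant, locally finite measure, so it equals $\rho\mu$ for some
constant $\rho$. Then $\rho\mu(W)\le N$, while the density is
$\rho\mu(B)$.

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
Let $a=1/\sin(\theta/2)\in[1,2]$ and $W=aB\setminus\{0\}$. Suppose
$x,y\in W$ satisfy $d(x,y)\ge2r$ and $|y|\le|x|$, and let $u=x/|x|$ and
$v=y/|y|$. By \eqref{eq:distance} and the triangle inequality through the
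point $|y|u$,
\[
2s\le|x-y|\le|x|-|y|+|y|\,|u-v|\le as+|y|\big(|u-v|-1\big).
\]
Since $a\le2$, the last term is nonnegative, so we may increase $|y|$ to
$as$ in it. The result is $|u-v|\ge2/a=2\sin(\theta/2)$, or equivalently
\begin{equation}\label{eq:angle}
\ang{u,v}\le\cos\theta.
\end{equation}
Thus \eqref{eq:average} applies with $N=A(n,\theta)$, and
$\mu(B)/\mu(W)\le\sin^m(\theta/2)$ by \eqref{eq:volume}.
\end{proof}

This use of the triangle inequality is classical in normed spaces, where
it is known as the bow-and-arrow inequality (see, for example,
\cite{FL94}). Vertical projection also has a precedent here: the proof
of Sidelnikov's inequality uses it between a hyperplane and a
hemisphere.

\section{Linear programming bounds}\label{sec:LP}

\subsection{The linear programs}

A real symmetric kernel $K$ is \emph{positive definite} if every finite
matrix $\big(K(x_i,x_j)\big)$ is positive semidefinite. Such kernels are
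closed under products, by Schur's theorem, and a bounded continuous one
has nonnegative double integral against every finite measure.

Call a continuous function $g\colon[-1,1]\to\RR$ \emph{feasible for the
angle $\theta$} if $g\le0$ on $[-1,\cos\theta]$ and the kernel
$g(\ang{u,v})$ on $S^{n-1}$ is positive definite with mean $\bar g>0$.
The infimum of $g(1)/\bar g$ is $A^{\LP}(n,\theta)$. It is an upper bound
for $A(n,\theta)$ \cite{DGS77,KL78}.

Let $G$ be the group of translations if $X=\RR^n$, and of all isometries
if $X=\HH^n$. A $G$-invariant kernel $f(x,y)$ is thus a function of $x-y$
or of $d(x,y)$, respectively. Call it \emph{feasible for the radius $r$}
if
\begin{enumerate}
\item $f$ is continuous, and $f(x,y)\le0$ when $d(x,y)\ge2r$;
\item $f(0,\cdot)$ is integrable, and its integral $\widehat f(0)$ is
positive; and
\item for $X=\RR^n$, the kernel $f$ is positive definite, while for
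$X=\HH^n$,
\[
\widehat f(\lambda):=\int_X f(0,y)P_\lambda(0,y)\,d\mu(y)\ge0
\quad\text{for all }\lambda\ge0.
\]
\end{enumerate}
Here $P_\lambda$ is the spherical function with Laplace eigenvalue
$\lambda$, normalized to be $1$ on the diagonal. These are continuous,
invariant, positive-definite kernels \cite[p.~346]{T63}, and $P_0=1$.
As in \cite{CZ14}, we define $\Delta_X^{\LP}(r)$ to be the infimum of
$\mu(B)f(0,0)/\widehat f(0)$ over feasible $f$.

\subsection{Comparison of the programs}

\begin{theorem}[Cohn-Zhao]\label{thm:LP}
If $r>0$ and $\pi/3\le\theta\le\pi$, then
\[
\Delta_X^{\LP}(r)\le\sin^m(\theta/2)A^{\LP}(n,\theta).
\]
\end{theorem}

\begin{proof}
Keep $W=aB\setminus\{0\}$, let $g$ be feasible for $\theta$, and put
$K(x,y)=g(\ang{x/|x|,y/|y|})$ on $W\times W$. By \eqref{eq:angle},
$K(x,y)\le0$ when $d(x,y)\ge2r$. The diagonal value of $K$ is $g(1)$,
and its mean is $\bar g$ by rotational symmetry. Now apply
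\eqref{eq:volume} and the following analogue of \eqref{eq:average}.
\end{proof}

\begin{lemma}\label{lem:average}
Let $W\subset X$ be nonempty, bounded, and open, with
$\mu(\partial W)=0$. Let $K$ be a continuous positive-definite kernel on
$W$ with constant diagonal value $K_0$ and with mean $\bar K>0$ with
respect to $\mu\times\mu$. If $K(x,y)\le0$ whenever $d(x,y)\ge2r$, then
\[
\Delta_X^{\LP}(r)\le\frac{\mu(B)}{\mu(W)}\cdot\frac{K_0}{\bar K}.
\]
\end{lemma}

\begin{proof}
Haar measure on $G$ is bi-invariant, since $G$ is abelian or generated
by reflections. Scale it so that each map $\gamma\mapsto\gamma x$ carries
it to $\mu$. Extend $K$ by zero and set
\[
f(x,y)=\int_G K(\gamma x,\gamma y)\,d\gamma.
\]
This kernel is invariant, vanishes at large distances, and inherits
positive definiteness and the sign condition from $K$. It is continuous
by dominated convergence, because $|K|\le K_0$ and almost no $\gamma$
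moves a given point into $\partial W$. Moreover, $f(0,0)=\mu(W)K_0$.

For every continuous invariant kernel $P$,
\[
\int_X f(0,y)P(0,y)\,d\mu(y)
=\int_G\int_X (KP)(\gamma0,\gamma y)\,d\mu(y)\,d\gamma
=\iint_{W\times W}KP\,d\mu\,d\mu.
\]
Taking $P=1$ gives $\widehat f(0)=\mu(W)^2\bar K$. In $\HH^n$, taking
$P=P_\lambda$ gives $\widehat f(\lambda)\ge0$, since $KP_\lambda$ is
positive definite. Hence $f$ is feasible and yields the stated bound.
\end{proof}

All of \eqref{eq:main1} and \eqref{eq:main2} is now proved. Omitting the
appeal to \eqref{eq:volume} gives the sharper hyperbolic factor
$\mu(B)/\mu(aB)$ noted in \cite{CZ14}, where the use of Schur's theorem
also originates. The kernels in Lemma~\ref{lem:average} are of the kind
used to define the Lov\'asz theta number of a packing graph; see
\cite{CS21} for the relation between that number and
$\Delta_{\RR^n}^{\LP}$.

\section{Hyperbolic sphere packing}\label{sec:hyperbolic}

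The principal hyperbolic application in \cite{CZ14} is that
\eqref{eq:KL} holds for $\Delta_{\HH^n}(r)$, uniformly in $r$. In view of
\eqref{eq:distance}, one can deduce this from the Euclidean bound without
passing through spherical codes. We have not seen the following
comparison elsewhere.

\begin{theorem}\label{thm:cube}
For $n\ge2$ and $r>0$,
\[
\Delta_{\HH^n}(r)\le en^{3/2}\Delta_{\RR^n}
\qquad\text{and}\qquad
\Delta^{\LP}_{\HH^n}(r)\le en^{3/2}\Delta^{\LP}_{\RR^n}.
\]
\end{theorem}

\begin{proof}
Let $W=(-ns,ns)^n$ and $T=2(n+1)s$, and write $|E|$ for the Lebesgue
measure of a set $E$. In the direction $u\in S^{n-1}$, the cube extends
to Euclidean radius $a(u)s$, where $1\le a(u)\le n^{3/2}$. Applying the
proof of \eqref{eq:volume} along each ray and averaging over $u$ gives
\begin{equation}\label{eq:cube}
\frac{\mu(W)}{\mu(B)}\ge\EE\,a(u)^{n-1}\ge\frac{\EE\,a(u)^n}{n^{3/2}}
=\frac{|W|}{n^{3/2}|B|}\ge\frac{T^n}{en^{3/2}|B|}.
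\end{equation}

Suppose $W$ holds $N$ points at mutual distances $d\ge2r$. By
\eqref{eq:distance}, their translates under $T\ZZ^n$ are the centers of a
Euclidean packing of radius $s$. Thus $N|B|/T^n\le\Delta_{\RR^n}$, and
the first inequality follows from \eqref{eq:average} and
\eqref{eq:cube}.

For the second, let $F(x-y)$ be feasible in $\RR^n$ for the radius $s$,
and let $K$ be its restriction to $W\times W$. By \eqref{eq:distance}, it
satisfies the sign condition of Lemma~\ref{lem:average}. We estimate its
mean by periodizing, as in \cite{CE03}. Let $w=1_W/(\mu(W)h)$, which has
Lebesgue integral $1$. Since $F(x-y+Tk)\le0$ for $x,y\in W$ and nonzero
$k\in\ZZ^n$,
\[
\bar K\ge\iint\sum_{k\in\ZZ^n}F(x-y+Tk)\,w(x)w(y)\,dx\,dy
=\frac1{T^n}\sum_{k\in\ZZ^n}\widehat F(k/T)\,|\widehat w(k/T)|^2.
\]
Here hats denote Euclidean Fourier transforms, and the equality is
Parseval's identity on $\RR^n/T\ZZ^n$, valid because $F\in L^1$ and
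$w\in L^2$. Positive definiteness gives $\widehat F\ge0$, so
$\bar K\ge\widehat F(0)/T^n$. Lemma~\ref{lem:average} and \eqref{eq:cube}
now give $\Delta^{\LP}_{\HH^n}(r)\le en^{3/2}|B|F(0)/\widehat F(0)$.
\end{proof}

It is shown in \cite[Chapter~1]{O26} that
$(\Delta_{\RR^n}^{\LP})^{1/n}\to\sqrt{e/(2\pi)}$. Together with
$\Delta_{\RR^n}\le\Delta_{\RR^n}^{\LP}$ \cite{CE03}, this improves the
exponent in Corollary~4.2 of \cite{CZ14}.

\begin{corollary}
Both $\Delta_{\HH^n}(r)$ and $\Delta^{\LP}_{\HH^n}(r)$ are at most
$2^{-(0.6044\ldots+o(1))n}$, uniformly in $r>0$.
\end{corollary}

\section{Linear programming bounds in hyperbolic space}\label{sec:hypLP}

That $\Delta^{\LP}_{\HH^n}(r)$ really bounds the density is
Conjecture~5.1 of \cite{CZ14}. It is proved there for periodic packings
and admissible functions, following Cohn, Lurie, and Sarnak, by means of
a pre-trace formula and Eisenstein series. Wackenhuth \cite{W26} treated
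all invariant random packings, for $f$ in the Harish-Chandra
$L^1$-Schwartz space, by taking the spherical transform of the
autocorrelation measure. We follow his idea, but first thicken the
centers. The autocorrelation then becomes a bounded continuous function,
and no extra regularity of $f$ is required.

\begin{theorem}
For $n\ge2$ and $r>0$, we have
$\Delta_{\HH^n}(r)\le\Delta^{\LP}_{\HH^n}(r)$.
\end{theorem}

We need only the Bochner-Godement theorem \cite[Theorem~9.3.4]{W07}:
every continuous, invariant, positive-definite kernel on $\HH^n$ has the
form $\int P_\lambda\,d\nu(\lambda)$ for a finite positive measure $\nu$
on $[0,\infty)$.

\begin{proof}
Let $f$ be feasible, and consider an invariant random packing with
$\rho>0$ centers per unit volume. For $0<\varepsilon<r$, let $v$ be the
volume of a ball of radius $\varepsilon$, and let $Y(x)\in\{0,1\}$ count
the centers within $\varepsilon$ of $x$. Then $\EE\,Y(x)=\rho v$. The
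covariance kernel of $Y$ is invariant and positive definite. It is also
continuous, since $\EE\,|Y(x)-Y(x')|$ is at most $\rho$ times the volume
of the symmetric difference of the two $\varepsilon$-balls. Its integral
against $f(0,\cdot)$ is therefore $\int\widehat f\,d\nu\ge0$, which says
that
\[
\rho^2v^2\widehat f(0)\le\EE\Big[Y(0)\int f(0,y)Y(y)\,d\mu(y)\Big].
\]

The inner integral is a sum over the $\varepsilon$-balls about the
centers. Suppose $Y(0)=1$. The ball containing $0$ contributes
$v\big(f(0,0)+o(1)\big)$ as $\varepsilon\to0$. All the others lie at
distance at least $2r-2\varepsilon$ from $0$, where $f(0,\cdot)\le o(1)$
by continuity. They can contribute a positive amount only if their
centers are within $3r$ of $0$, and the number of such centers is bounded
in terms of $n$ and $r$. These estimates do not depend on the packing,
so
\[
\rho^2v^2\widehat f(0)\le\rho v^2\big(f(0,0)+o(1)\big).
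\]
Hence the density $\rho\mu(B)$ is at most $\mu(B)f(0,0)/\widehat f(0)$.
\end{proof}

\appendix

\section{The Kabatiansky-Levenshtein exponent}\label{app:KL}

For completeness we derive the estimate behind \eqref{eq:KL}, by the
eigenvector method of Bachoc \cite{B06} and Barg and Nogin \cite{BN06}.
Nothing in this appendix is new.

Fix $0<\theta<\pi/2$. For $n\ge3$, let $p_0,p_1,\dots$ be the Gegenbauer
polynomials for $S^{n-1}$, scaled so that $p_j(1)>0$ and $p_j(\ang{u,v})$
has mean square $1$. By the addition formula, they give
positive-definite kernels, and $p_j(1)^2$ is the dimension of the space
of spherical harmonics of degree $j$. In particular,
$\sum_{j\le k}p_j(1)^2\le\binom{n+k}{k}$. Their recurrence is
\[
tp_j=b_jp_{j+1}+b_{j-1}p_{j-1},\qquad
b_j=\sqrt{\frac{(j+1)(j+n-2)}{(2j+n-2)(2j+n)}},\qquad b_{-1}=0.
\]

Consider the symmetric tridiagonal matrix with zero diagonal and
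off-diagonal entries $b_0,\dots,b_{k-1}$. Its largest eigenvalue $\tau$
has a nonnegative unit eigenvector $(c_0,\dots,c_k)$, and
$q=\sum_jc_jp_j$ satisfies $tq=\tau q+b_kc_kp_{k+1}$. If
$\tau>\cos\theta$, then
\[
g=(t-\cos\theta)q^2=(\tau-\cos\theta)q^2+b_kc_k\,p_{k+1}q
\]
is feasible. Indeed, the first expression gives the sign condition, and
the second gives positive definiteness and $\bar g=\tau-\cos\theta$.
Bounding $q(1)$ by the Cauchy-Schwarz inequality, we obtain
\[
A^{\LP}(n,\theta)\le\frac{1-\cos\theta}{\tau-\cos\theta}\binom{n+k}{k}.
\]

Now let $k=\lfloor\kappa n\rfloor$ with $\kappa>0$ fixed. For each fixed
$i$, we have $2b_{k-i}\to\beta:=\sqrt{1-(1+2\kappa)^{-2}}$ as
$n\to\infty$. The Rayleigh quotient of the indicator vector of the last
$\ell$ coordinates tends to $(1-1/\ell)\beta$, so $\liminf\tau\ge\beta$.
Moreover, $\beta>\cos\theta$ exactly when
$\kappa>\kappa_0:=(1-\sin\theta)/(2\sin\theta)$. Letting $\kappa$ decrease
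to $\kappa_0$ gives
\[
\limsup_{n\to\infty}\frac1n\log_2A^{\LP}(n,\theta)
\le(1+\kappa_0)\log_2(1+\kappa_0)-\kappa_0\log_2\kappa_0.
\]
At $\theta=1.0995$, the right side plus $\log_2\sin(\theta/2)$ equals
$-0.5990\ldots$, so all four left sides in \eqref{eq:main1} and
\eqref{eq:main2} obey the bound \eqref{eq:KL}.

\end{document}
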